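\documentclass[a4paper]{scrartcl}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Plancherel-Rotach formula for products of Ginibre random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\paragraph{Abstract} A short and elementary proof is given of Neuschel's Plancherel-Rotach formula for the average characteristic polynomials of products of rectangular Ginibre matrices. The extremal problem in several variables at the center of the original proof is replaced by an identity, which writes the squared modulus of the integrand in terms of \((1+u)e^{-u}\) and a sum of squares. The formula then follows by direct comparison with a Gaussian integral. No saddle point theorem is invoked, and the argument also yields a locally uniform error bound. The Fuss-Catalan limit of the zeros is recovered as a consequence.

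\section{Introduction}

The singular values of a product of independent Gaussian matrices are governed by exact formulae at every finite size. Fix \(r\in\mathbb{N}\) and \(\nu=(\nu_1,\ldots,\nu_r)\in\mathbb{N}_0^r\), and put \(\nu_0=0\) and \(|\nu|=\nu_1+\ldots+\nu_r\). Let \(Y=X_r\cdots X_1\), where \(X_j\) has size \((n+\nu_j)\times(n+\nu_{j-1})\) and all entries are independent standard complex Gaussian variables. By the work of Akemann, Ipsen and Kieburg \cite{AIK} and of Kuijlaars and Zhang \cite{KZ}, the eigenvalues of \(Y^{\ast}Y\) form a multiple orthogonal polynomial ensemble. Its average characteristic polynomial is \((-1)^n\prod_{j=1}^r(n+\nu_j)!\,F_n(x)\), where
\begin{equation}\label{DefF}
F_n(x)=\sum_{k=0}^n\binom{n}{k}\frac{(-x)^k}{(k+\nu_1)!\cdots(k+\nu_r)!}.
\end{equation}
Neuschel \cite[Theorem 3.1]{N} determined the oscillations of \(F_n(n^rx)\) for \(0<x<x^{\ast}=(r+1)^{r+1}/r^r\). To describe them, let \(0<\varphi<\frac{\pi}{r+1}\) and
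\begin{equation}\label{Not}
a=\frac{\sin(r+1)\varphi}{\sin r\varphi},\quad b=\frac{\sin\varphi}{\sin r\varphi},\quad w=ae^{i\varphi},\quad \kappa=r+1-rw,\quad x=\rho(\varphi)=\frac{a^{r+1}}{b}.
\end{equation}
In complex notation, and with principal values for all powers, his formula reads
\begin{equation}\label{PR1}
F_n(n^rx)=\frac{2}{(2\pi)^{r/2}}\,\Re\left\{\frac{e^{nrw}}{(nw)^{\frac r2+|\nu|}\,(1-w)^n\,\kappa^{1/2}}\,(1+\eta_n)\right\},
\end{equation}
where \(\eta_n\to0\) as \(n\to\infty\). Our purpose is to give a simpler proof. In Theorem \ref{PRA} we obtain the formula for all \(r\), \(\nu\) and \(\varphi\), with \(\eta_n=O(n^{-1/2})\) locally uniformly in \(\varphi\).

The proof in \cite{N} writes \(F_n\) as an integral over an \(r\)-dimensional torus and applies the multivariate saddle point theorem of \cite{NApery}. Its hard part is to locate the maxima of the modulus of the integrand \cite[Lemma 2.2]{N}. This is done by slicing the domain into hyperplanes, classifying the constrained maxima on each of them, comparing different slices, and finally solving an extremal problem in one variable. Neuschel and Stivigny \cite{NS} follow the same plan for a product with one truncated unitary factor. A different technique was developed for the correlation kernel by Liu, Wang and Zhang \cite{LWZ}. It leads to the same points \(w\) and \(\overline{w}\), and it requires Stirling's formula in the complex plane and estimates along specially constructed contours.

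We keep the torus integral and the point \(w\) from \cite{N}, but we do not solve any extremal problem by calculus. After normalization, the function to be raised to the \(n\)-th power is
\begin{equation}\label{Psi}
\psi(t)=\exp\bigg\{w\sum_{j=1}^r\left(e^{it_j}-1\right)\bigg\}\left(1-w+we^{-i(t_1+\ldots+t_r)}\right),\qquad t\in\mathbb{R}^r.
\end{equation}
If \(w\) were in \((0,1)\), this would be the characteristic function of \((P_1-B,\ldots,P_r-B)\) for independent Poisson variables \(P_j\) and a Bernoulli variable \(B\), all of mean \(w\), and \(|\psi|\leq1\) would be automatic. The new step is Lemma \ref{Identity}, which shows that for our complex \(w\)
\[|\psi(t)|^2=(1+u)e^{-u}\,e^{-S},\]
where \(u\) is real and \(S\) is an explicit sum of squares. Both the bound \(|\psi|\leq1\) and the cases of equality can be read off from this. The remaining step is Laplace's method, in the form familiar from the textbook proof of the local limit theorem (see \cite[Chapters XV and XVI]{Feller}), and we carry it out in full.

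Two classical devices enter Lemma \ref{Identity}. Each square is the one behind Wolstenholme's inequality for the cosines of the angles of a triangle; related inequalities for polygons occur in work on the Erd\H{o}s-Mordell inequality \cite{Lenhard}, \cite{GS}. The use of \(1+u\leq e^u\) to turn a product into a sum is known from P\'olya's proof of the inequality of arithmetic and geometric means. None of the cited results is assumed in our proofs. For completeness, Theorem \ref{WA} gives a brief derivation of the asymptotic zero distribution found in \cite{N}.

\section{Auxiliary Results}

Throughout we use the notation (\ref{Not}) and write \(s_k=\sin k\varphi\), so that \(s_k>0\) for \(1\leq k\leq r+1\). The addition formula for the sine gives
\begin{equation}\label{Tri}
s_{k+1}=s_ke^{\pm i\varphi}+s_1e^{\mp ik\varphi}.
\end{equation}
Taking \(k=r\) with the lower signs and multiplying by \(e^{i\varphi}/s_r\), we find
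\begin{equation}\label{W}
w-1=be^{i(r+1)\varphi},\qquad\text{and hence}\qquad x=\frac{w^{r+1}}{w-1}.
\end{equation}
We begin with the identity for the modulus of \(\psi\).

\begin{lemma}\label{Identity}
For \(t\in\mathbb{R}^r\) put \(\theta_j=\varphi+t_j\) and \(\sigma_k=\theta_1+\ldots+\theta_k\). Then
\begin{equation}\label{Key}
|\psi(t)|^2=(1+u)e^{-u}\,e^{-S},
\end{equation}
where
\[u=2ab\,(\cos r\varphi-\cos\sigma_r),\qquad S=a\sum_{k=1}^{r-1}\frac{\left|s_{k+1}e^{i\sigma_k}-s_ke^{i\sigma_{k+1}}-s_1\right|^2}{s_ks_{k+1}}.\]
In particular, \(|\psi(t)|<1\) unless \((\theta_1,\ldots,\theta_r)\equiv\pm(\varphi,\ldots,\varphi)\) modulo \(2\pi\).
\end{lemma}

\begin{proof}
Let \(d_k(y)=(\cos k\varphi-\cos y)/s_k\), so that \(u=2as_1d_r(\sigma_r)\). By (\ref{W}), the second factor in (\ref{Psi}) has squared modulus \(a^2+b^2-2ab\cos\sigma_r\). This equals \(1\) at \(t=0\), and so it equals \(1+u\) in general. Since \(\Re\{w(e^{it_j}-1)\}=-as_1d_1(\theta_j)\), we get
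\begin{equation}\label{Mod}
|\psi(t)|^2=(1+u)\exp\bigg\{-2as_1\sum_{j=1}^rd_1(\theta_j)\bigg\}.
\end{equation}
For real \(y,z\) and \(1\leq k\leq r-1\) we have
\[d_k(y)+d_1(z)-d_{k+1}(y+z)=\frac{\left|s_{k+1}-s_ke^{iz}-s_1e^{-iy}\right|^2}{2s_1s_ks_{k+1}}.\]
Indeed, each side is a constant plus \(-\frac{\cos y}{s_k}-\frac{\cos z}{s_1}+\frac{\cos(y+z)}{s_{k+1}}\), and by (\ref{Tri}) both sides vanish at \((y,z)=(k\varphi,\varphi)\). Take \((y,z)=(\sigma_k,\theta_{k+1})\) and sum over \(k\). The left-hand side telescopes, which gives \(2as_1\sum_{j}d_1(\theta_j)=u+S\). Thus (\ref{Mod}) becomes (\ref{Key}).

As \(1+u<e^u\) for \(u\neq0\), we have \(|\psi(t)|<1\) unless \(u=S=0\). Now \(u=0\) means \(e^{i\sigma_r}=e^{\pm ir\varphi}\), and \(S=0\) means \(s_{k+1}e^{i\sigma_k}=s_ke^{i\sigma_{k+1}}+s_1\) for all \(k<r\). By (\ref{Tri}) this forces \(e^{i\sigma_k}=e^{\pm ik\varphi}\) successively for \(k=r-1,\ldots,1\), always with the same sign.
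\end{proof}

Near the origin we shall compare \(\psi\) with the Gaussian
\[G(t)=e^{-Q(t)/2},\qquad Q(t)=w\|t\|^2+w(1-w)(t_1+\ldots+t_r)^2,\]
where \(\|\cdot\|\) is the Euclidean norm. Our second lemma evaluates its integral, including the branch of the square root.

\begin{lemma}\label{Gauss}
The numbers \(w\), \(\kappa\) and \(w\kappa\) have positive real parts, the form \(\Re Q\) is positive definite, and
\begin{equation}\label{GI}
\int_{\mathbb{R}^r}G(t)^n\,dt=\left(\frac{2\pi}{n}\right)^{r/2}w^{-r/2}\kappa^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have \(\Re w>0\) because \(\varphi<\frac{\pi}{2}\). Since \(y\cot y\) decreases on \((0,\pi)\), we have \(rb\cos r\varphi=rs_1\cot r\varphi\leq\cos\varphi\). Both \(\cos(r+1)\varphi\) and \(\cos(r+2)\varphi=\cos r\varphi-2s_1s_{r+1}\) are smaller than \(\cos r\varphi\). As \(\kappa=1-rbe^{i(r+1)\varphi}\) by (\ref{W}), it follows that
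\[\Re\kappa=1-rb\cos(r+1)\varphi>0,\qquad\Re(w\kappa)=a\left(\cos\varphi-rb\cos(r+2)\varphi\right)>0.\]
In orthonormal coordinates \(y_1,\ldots,y_r\) with \(y_1=(t_1+\ldots+t_r)/\sqrt{r}\) we have
\[Q=w\kappa\,y_1^2+w\left(y_2^2+\ldots+y_r^2\right).\]
So \(\Re Q\) is positive definite, and the integral in (\ref{GI}) is a product of integrals \(\int_{\mathbb{R}}e^{-n\lambda y^2/2}dy=(2\pi/n)^{1/2}\lambda^{-1/2}\) with \(\Re\lambda>0\). Finally, \((w\kappa)^{1/2}=w^{1/2}\kappa^{1/2}\) because \(w\) and \(\kappa\) lie in the right half-plane.
\end{proof}

\section{Main Results}

We can now prove Neuschel's formula, which we state in its original real form.

\begin{theorem}[Plancherel-Rotach formula]\label{PRA}
Let \(r\in\mathbb{N}\), \(\nu\in\mathbb{N}_0^r\) and
\[x=\rho(\varphi)=\frac{(\sin(r+1)\varphi)^{r+1}}{\sin\varphi\,(\sin r\varphi)^r},\qquad0<\varphi<\frac{\pi}{r+1}.\]
Then, as \(n\to\infty\),
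\begin{align}\nonumber
F_n(n^rx)={}&\frac{2}{(2\pi)^{r/2}}\left(\frac{\sin r\varphi}{n\sin(r+1)\varphi}\right)^{\frac r2+|\nu|}\exp\left\{nr\frac{\sin(r+1)\varphi}{\sin r\varphi}\cos\varphi\right\}\left(-\frac{\sin r\varphi}{\sin\varphi}\right)^n\\\label{PR2}
&\times\left\{\left(1-\frac{r\sin\varphi\cos(r+1)\varphi}{\sin r\varphi}\right)^2+\left(\frac{r\sin\varphi\sin(r+1)\varphi}{\sin r\varphi}\right)^2\right\}^{-1/4}\\\nonumber
&\times\left\{\cos\left(n\left(r\frac{\sin(r+1)\varphi}{\sin r\varphi}\sin\varphi-(r+1)\varphi\right)+g(r,\nu,\varphi)\right)+O\big(n^{-1/2}\big)\right\},
\end{align}
where
\[g(r,\nu,\varphi)=-\left(\frac r2+|\nu|\right)\varphi-\frac12\arctan\left(\frac{-r\sin\varphi\sin(r+1)\varphi}{\sin r\varphi-r\sin\varphi\cos(r+1)\varphi}\right).\]
The error term is uniform for \(\varphi\) in any compact set \(K\subset\left(0,\frac{\pi}{r+1}\right)\).
\end{theorem}

\begin{proof}
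All constants below depend only on \(r\), \(\nu\) and \(K\). For \(m\in\mathbb{N}_0\), the mean value of \(e^{nz}(nz)^{-m}\) on the circle \(|z|=a\) is \(1/m!\). Expanding the \(n\)-th power therefore verifies the representation from \cite{N},
\[F_n(n^rx)=\frac{1}{(2\pi)^r}\int_{[-\pi,\pi]^r}\left(1-\frac{x}{z_1\cdots z_r}\right)^n\prod_{j=1}^r\frac{e^{nz_j}}{(nz_j)^{\nu_j}}\,d\theta,\qquad z_j=ae^{i\theta_j}.\]
The substitution \(\theta\mapsto-\theta\) conjugates the integrand, so the integral is twice the real part of its portion with \(0\leq\theta_1\leq\pi\). Put \(\theta_j=\varphi+t_j\) and \(\tau=t_1+\ldots+t_r\). Then \(z_j=we^{it_j}\), and (\ref{W}) gives \(1-x/(z_1\cdots z_r)=(1-w+we^{-i\tau})/(1-w)\). Using periodicity in \(t_2,\ldots,t_r\), we arrive at
\begin{equation}\label{IR}
F_n(n^rx)=\frac{2}{(2\pi)^r}\,\Re\left\{\frac{e^{nrw}}{(nw)^{|\nu|}(1-w)^n}\int_D\psi(t)^ne^{-i\nu\cdot t}\,dt\right\},
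\end{equation}
where \(D=[-\varphi,\pi-\varphi]\times[-\pi,\pi]^{r-1}\).

Near \(t=0\) the logarithms of the two factors of \(\psi\) are
\[iw\tau-\tfrac12w\|t\|^2+O(\|t\|^3)\qquad\text{and}\qquad-iw\tau-\tfrac12w(1-w)\tau^2+O(\|t\|^3),\]
and their sum is \(-\frac12Q(t)+O(\|t\|^3)\). Consequently there are \(c,C>0\) such that for all \(\varphi\in K\) and \(t\in D\)
\begin{equation}\label{Bounds}
|\psi(t)-G(t)|\leq C\|t\|^3,\qquad\max\{|\psi(t)|,|G(t)|\}\leq e^{-c\|t\|^2}.
\end{equation}
Indeed, for \(\|t\|\leq\delta\) with a small \(\delta>0\) this follows from the expansion, because \(\Re Q\) is positive definite and continuous in \(\varphi\). The pairs \((\varphi,t)\) with \(\varphi\in K\), \(t\in D\) and \(\|t\|\geq\delta\) form a compact set. On it we have \(|G|<1\), and also \(|\psi|<1\) by Lemma \ref{Identity}, since \(0\leq\theta_1\leq\pi\) excludes \(\theta_1\equiv-\varphi\). So (\ref{Bounds}) holds there too after adjusting \(c\) and \(C\).

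From (\ref{Bounds}) and \(|A^n-B^n|\leq n|A-B|\max\{|A|,|B|\}^{n-1}\) we obtain on \(D\)
\[\left|\psi(t)^ne^{-i\nu\cdot t}-G(t)^n\right|\leq\left(Cn\|t\|^3+\|\nu\|\,\|t\|\right)e^{-c(n-1)\|t\|^2}.\]
By scaling, the integral of the right-hand side over \(\mathbb{R}^r\) is \(O(n^{-(r+1)/2})\). The integral of \(|G|^n\) outside \(D\) is exponentially small, as \(D\) contains the ball \(\|t\|\leq\varphi\). Hence (\ref{GI}) yields
\[\int_D\psi(t)^ne^{-i\nu\cdot t}\,dt=\left(\frac{2\pi}{n}\right)^{r/2}w^{-r/2}\kappa^{-1/2}\left(1+O\big(n^{-1/2}\big)\right).\]
Inserting this into (\ref{IR}) proves (\ref{PR1}) with \(\eta_n=O(n^{-1/2})\). To pass to (\ref{PR2}), substitute
\[w=ae^{i\varphi},\qquad(1-w)^{-n}=(-1/b)^ne^{-in(r+1)\varphi},\qquad\kappa=1-rbe^{i(r+1)\varphi}\]
and take the real part. The second line of (\ref{PR2}) is \(|\kappa|^{-1/2}\), and the arctangent in \(g\) equals \(\arg\kappa\) because \(\Re\kappa>0\).
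\end{proof}

\begin{remark}\label{Param}
The theorem covers every \(x\in(0,x^{\ast})\) exactly once. Differentiating the second relation in (\ref{W}) with respect to \(\varphi\) gives
\begin{equation}\label{Der}
(1-w)\frac{\rho'}{\rho}=\kappa\,\frac{w'}{w}.
\end{equation}
The right-hand side does not vanish, since \(\kappa\neq0\) and \(\Im(w'/w)=1\). So \(\rho\) is strictly monotone, and its limits at \(0\) and \(\frac{\pi}{r+1}\) are \(x^{\ast}\) and \(0\).
\end{remark}

\begin{remark}
In the Laguerre case \(r=1\) the sum \(S\) is empty, and the whole global estimate reduces to \(1+u\leq e^u\). Small values of \(r\) need no separate treatment.
\end{remark}

Uniformity in \(\varphi\), which is stated without detailed proof in \cite[Remark 3.2]{N}, allows one to count zeros. We finish by deducing \cite[Theorems 3.2 and 3.3]{N}; for the parameterized density see also \cite{Biane} and \cite{HM}. Recall that the Fuss-Catalan distribution of order \(r\) is the compactly supported probability measure with moments \(\frac{1}{rm+1}\binom{(r+1)m}{m}\), \(m\in\mathbb{N}_0\).

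\begin{theorem}[Fuss-Catalan limit of the zeros]\label{WA}
The normalized zero counting measures \(\mu_n\) of \(F_n(n^rx)\) converge weakly to the Fuss-Catalan distribution of order \(r\). With \(f(\varphi)=(r+1)\varphi-ra\sin\varphi\), its distribution function \(V\) and its density \(v\) on \((0,x^{\ast})\) satisfy
\[V(\rho(\varphi))=1-\frac{f(\varphi)}{\pi},\qquad v(\rho(\varphi))=\frac{\Im w}{\pi\rho(\varphi)}=\frac{(\sin\varphi)^2(\sin r\varphi)^{r-1}}{\pi(\sin(r+1)\varphi)^r}.\]
\end{theorem}

\begin{proof}
By (\ref{Der}) we have \(f'=\Im(\kappa w'/w)=-(\rho'/\rho)\,\Im w>0\). Since \(\Im w\to0\) at both ends of \(\left(0,\frac{\pi}{r+1}\right)\), the function \(f\) increases from \(0\) to \(\pi\). Hence the stated \(V\) and \(v\) are the distribution function and the density of a probability measure \(\mu\) on \((0,x^{\ast})\).

Let \(0<\alpha<\beta<\frac{\pi}{r+1}\) and \(J=(\rho(\beta),\rho(\alpha))\). The cosine in (\ref{PR2}) is \(\cos(nf-g)\), and on \([\alpha,\beta]\) its argument passes through \(n\mu(J)-O(1)\) consecutive multiples of \(\pi\). For large \(n\) the polynomial alternates in sign at the corresponding points, so \(\liminf\mu_n(J)\geq\mu(J)\). By exhaustion the same inequality holds for \(J=(0,y)\) and \(J=(y,x^{\ast})\), where \(0<y<x^{\ast}\). These two intervals have total \(\mu\)-measure one and total \(\mu_n\)-measure at most one. Therefore \(\mu_n(J)\to\mu(J)\) for both, and \(\mu_n\to\mu\) weakly.

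It remains to compute the moments of \(\mu\). The closed curve \(\Gamma\) given by \(w=a(\varphi)e^{i\varphi}\), \(|\varphi|\leq\frac{\pi}{r+1}\), is symmetric about the real axis and winds once around \(1\), because \(a(0)=\frac{r+1}{r}>1\). For \(m\geq1\), integration by parts and (\ref{W}) give
\begin{align*}
\int x^m\,d\mu(x)&=-\frac{1}{\pi m}\int_0^{\frac{\pi}{r+1}}(\rho^m)'\,\Im w\,d\varphi=\frac{1}{\pi m}\,\Im\int_0^{\frac{\pi}{r+1}}\rho^mw'\,d\varphi\\
&=\frac{1}{2\pi im}\oint_{\Gamma}\frac{w^{(r+1)m}}{(w-1)^m}\,dw=\frac1m\binom{(r+1)m}{m-1}=\frac{1}{rm+1}\binom{(r+1)m}{m}.
\end{align*}
A compactly supported measure is determined by its moments, so \(\mu\) is the Fuss-Catalan distribution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIK} G. Akemann, J. R. Ipsen, M. Kieburg, Products of rectangular random matrices: singular values and progressive scattering, Phys. Rev. E 88 (2013), 052118.

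\bibitem{Biane} P. Biane, Processes with free increments, Math. Z. 227 (1998), 143--174.

\bibitem{Feller} W. Feller, An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{GS} S. Gueron, I. Shafrir, A weighted Erd\H{o}s-Mordell inequality for polygons, Amer. Math. Monthly 112 (2005), 257--264.

\bibitem{HM} U. Haagerup, S. M\"oller, The law of large numbers for the free multiplicative convolution, in: Operator Algebra and Dynamics, Springer, 2013.

\bibitem{KZ} A. B. J. Kuijlaars, L. Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, Comm. Math. Phys. 332 (2014), 759--781.

\bibitem{Lenhard} H.-C. Lenhard, Verallgemeinerung und Versch\"arfung der Erd\"os-Mordellschen Ungleichung f\"ur Polygone, Arch. Math. 12 (1961), 311--314.

\bibitem{LWZ} D.-Z. Liu, D. Wang, L. Zhang, Bulk and soft-edge universality for singular values of products of Ginibre random matrices, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016), 1734--1762.

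\bibitem{NApery} T. Neuschel, Ap\'ery polynomials and the multivariate saddle point method, arXiv:1307.0341.

\bibitem{N} T. Neuschel, Plancherel-Rotach formulae for average characteristic polynomials of products of Ginibre random matrices and the Fuss-Catalan distribution, arXiv:1311.0365.

\bibitem{NS} T. Neuschel, D. Stivigny, Asymptotics for characteristic polynomials of Wishart type products of complex Gaussian and truncated unitary random matrices, arXiv:1407.2755.

\end{thebibliography}

\end{document}
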